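\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\fP}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\var}{\mathsf{V}}
\newcommand{\hvar}{\widehat{\mathsf{V}}_n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Computational Lower Bound\\ for Sparse PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berthet and Rigollet reduced the planted clique problem to the detection of a
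$k$-sparse principal component of strength $\sqrt{k^\alpha/n}$, $\alpha<2$, from
$n$ observations. We give a short proof of their theorem by a different reduction.
The graph becomes the coefficient matrix of a linear regression, whose design is
drawn at random and handed to the test together with the responses. Independence
of the observations then follows from adding two covariance matrices, with no
combinatorial estimate. The hard instances are Gaussian, and they cover a wider
range of sparsities than the original ones.
\end{abstract}

\section{Introduction}

Sparsity makes high-dimensional inference possible, but exploiting it may require
a search over too many supports. Sparse principal component (PC) detection is the
standard example. With $n$ observations in dimension $d$, exhaustive search detects
an excess variance of order $\sqrt{k\log(d)/n}$ along an unknown $k$-sparse
direction, whereas semidefinite programming asks for $\sqrt{k^2\log(d)/n}$. The main
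theorem of Berthet and Rigollet \cite[Theorem~7]{BR13} explains this gap by a
reduction from the planted clique problem. Our purpose is to give a simpler proof of
that theorem.

In \cite{BR13}, each observation is the neighborhood of a vertex. As vertices are
drawn without replacement, the observations are dependent and the number of
informative coordinates is random. The analysis uses the comparison theorem of
\cite{DF80} twice, a hypergeometric tail bound, a conditioning on the support, a
concentration bound for a non-Gaussian mixture, and two different tunings of the
graph size. The same construction was adapted to estimation in \cite{WBS16}. Longer
reductions reach the Gaussian model with a rank-one spike \cite{GMZ17,BBH18,BB19};
see \cite{BH25} for a recent account. Closest to our point of view is \cite{BB19},
where the graph is treated as a noisy covariance matrix. That argument goes through
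a comparison of Wishart and Wigner matrices, valid when $n$ exceeds the cube of the
number of vertices.

We treat the graph as a noisy matrix of \emph{regression coefficients}. Given the
design, a regression is a linear Gaussian model, so its noise can be adjusted
exactly. All the steps listed above disappear. What remains is a change of variable
on each edge and a covariance computation. The only outside results are the standard
tail bounds for Gaussian and $\chi^2$ variables and for the norm of a Gaussian matrix.

Both operations have a history. Turning edges into Gaussian variables is due to Ma
and Wu \cite{MW15} and was developed into the rejection kernels of \cite{BBH18}. We
use a one-step variant and prove what we need. Multiplying by a contraction and adding
the missing noise goes back to the comparison of linear normal experiments
\cite{HT74}. Brennan and Bresler combined the two under the name of dense Bernoulli
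rotations \cite{BB20}. The idea that we believe to be new is to take for the
contraction \emph{a block of the output sample itself}. The resulting covariance is
not a rank-one spike, which the theorem does not require.

Section~\ref{SEC:pdesc} recalls the detection problem and corrects a misprint in its
definition. Section~\ref{SEC:lb} contains the reduction, the theorem and its proof.
The theorem is proved for all its parameters, but at very large sparsities it carries
no information on hardness, and the proof of \cite{BR13} does not apply there at all.
Section~\ref{SEC:range} makes this precise. Appendix~\ref{SEC:app} checks that
Gaussian distributions belong to the model.

\medskip
\noindent{\sc Notation}. We write $[N]=\{1,\dots,N\}$, and $\one_S$ for the indicator
vector of a set $S$. The set of unit vectors of $\R^d$ with at most $k$ nonzero
coordinates is $\cB_0(k)$, and $\|\cdot\|$ is the operator norm. A vector or matrix is
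\emph{standard} if its entries are independent $\cN(0,1)$ variables, whose density is
denoted by $\varphi$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum,
and $x_+=x\vee0$.

\section{Problem description}
\label{SEC:pdesc}

Let $X_1,\dots,X_n$ be independent copies of a centered vector $X\in\R^d$. For a unit
vector $u$, put $\var(u)=\mathbf{E}(u^\top X)^2$ and
$\hvar(u)=\frac1n\sum_{i}(u^\top X_i)^2$. The null class $\cD_0$ consists of the
distributions $\fP_0$ for which every unit vector $u$ satisfies $\var(u)=1$ and
\begin{equation}
\label{EQ:H0}
\fP_0^{\otimes n}\Big(\big|\hvar(u)-1\big|>4\sqrt{\frac{\log(1/\nu)}{n}}
+4\frac{\log(1/\nu)}{n}\Big)\le\nu\,,\qquad\forall\,\nu\in(0,1)\,.
\end{equation}
The alternative class $\cD_1^k(\theta)$ consists of the distributions $\fP_1$ for which
some $v\in\cB_0(k)$ satisfies $\var(v)=1+\theta$ and
\begin{equation}
\label{EQ:H1}
\fP_1^{\otimes n}\Big(\hvar(v)-(1+\theta)<-2\sqrt{\frac{2\theta k\log(2/\nu)}{n}}
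-4\sqrt{\frac{\log(2/\nu)}{n}}\Big)\le\nu\,,\qquad\forall\,\nu\in(0,1)\,.
\end{equation}
In \cite{BR13}, the last term of \eqref{EQ:H1} is printed without its square root. We
regard this as a misprint. The root is present in the inequality actually established
there (last display in the proof of Lemma~8), and without it Gaussian distributions,
which that paper counts as members of the class, violate the condition when $k\theta$
is small. The printed version is treated in Section~\ref{SEC:range}.

A tolerance $\delta\in(0,1/3)$ is fixed throughout. For $\mu\in(0,1)$ and
$\alpha\in[1,2)$, the parameters range over the triples of positive integers in
$$
R_\mu=\Big\{(d,n,k)\,:\,15\sqrt{\frac{k\log(6ed/\delta)}{n}}\le1\,,\quad
n^\mu\le k\le d^{0.49}\,,\quad n<d\Big\}\,,
$$
and the signal strength of interest is $\theta_\alpha=\sqrt{k^\alpha/n}$.

\section{Complexity theoretic lower bounds}
\label{SEC:lb}

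\subsection{The Planted Clique problem}

Let $\G_N$ be the set of graphs on $[N]$. For $K\subset[N]$, a graph with distribution
$\cG(N,K)$ contains every edge inside $K$, and each other edge independently with
probability $1/2$. The problem is to test
$$
\fP_0^{(G)}=\cG(N,\emptyset)\qquad\text{against}\qquad
\fP_1^{(G)}=\cG(N,K)\,,\quad|K|=\kappa\,.
$$
As in \cite{BR13}, the set $K$ is arbitrary and unknown to the algorithms. Our bounds
hold for each $K$, and can therefore be averaged over $K$. The following assumption of
\cite{BR13} is needed only for Corollary~\ref{COR:rate}.

\medskip
\noindent{\bf Hypothesis $\mathsf{B_{PC}}$.} Let $K$ be uniform among the sets of size
$\kappa$. Given $0<a<b<1$ and a randomized polynomial time test, for all large $N$ and
all $\kappa\in(N^{a/2},N^{b/2})$, one of the two error probabilities of the test is at
least $1.2\delta$.

\subsection{Randomized polynomial time reduction}
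\label{SEC:red}

Fix integers $n\ge5$, $d$ and $N$ with $2N\le n\wedge d$, and set
$$
\lambda=\frac{1}{5\sqrt{\log n}}\,,\qquad
J=\big\{w:|w-\lambda/2|\le3\sqrt{\log n}\big\}\,,\qquad
h(w)=\big(\varphi(w-\lambda)-\varphi(w)\big)\one\{w\in J\}\,.
$$
On $J$ we have $\varphi(w-\lambda)/\varphi(w)=e^{\lambda(w-\lambda/2)}\le e^{3/5}<2$, so
$|h|\le\varphi$. Moreover $h(\lambda-w)=-h(w)$, so $\int h=0$. Thus $\varphi+h$ and
$\varphi-h$ are probability densities.

The \emph{regression transformation} $\reg:\G_N\to\R^{d\times n}$ has two steps, in
which all draws are independent.
\begin{enumerate}
\item Form $W\in\R^{N\times N}$ as follows. For $i>j$, draw $W_{ij}$ from $\varphi+h$ if
$\{i,j\}$ is an edge of $G$, and from $\varphi-h$ if it is not. For $i\le j$, draw
$W_{ij}$ from $\varphi$.
\item Draw standard matrices $U,Z\in\R^{N\times n}$ and $U'\in\R^{(d-2N)\times n}$. Let
$H=U/(4\sqrt n)$ if $\|U\|\le3\sqrt n$, and $H=0$ otherwise. Output
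$$
\reg(G)=\begin{pmatrix}U\\Y\\U'\end{pmatrix},\qquad\text{where}\quad
Y=WH+Z\,(I_n-H^\top H)^{1/2}\,.
$$
\end{enumerate}
The observations are the $n$ columns of $\reg(G)$.

Both steps take polynomial time. To sample from $\varphi+\sigma h$ with $\sigma=\pm1$,
draw $g\sim\cN(0,1)$ and replace it by $\lambda-g$ with probability
$(-\sigma h(g))_+/\varphi(g)$. By the antisymmetry of $h$, the result has density
$\varphi-(-\sigma h)_++(\sigma h)_+=\varphi+\sigma h$. The computational model is left
open in \cite{BR13}, and we allow real arithmetic and Gaussian draws, as is usual for
Gaussian models.\footnote{For tests that read finitely many digits of their input, see
\cite[Section~3]{MW15}. Since $\|H\|\le3/4$, the binomial series of the matrix square
root converges geometrically.}

\subsection{Detection by randomized polynomial time tests}

The first part of the next statement is Theorem~7 of \cite{BR13}, with an explicit
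constant $L$.

\begin{theorem}
\label{TH:main}
Let $\alpha\in[1,2)$, $\mu\in(0,\frac1{4-\alpha})$ and $\Gamma>0$, and put
$$
a=2\mu\,,\qquad b=1-(2-\alpha)\mu\,,\qquad L=\frac1{60\,(1\vee2\Gamma)}\,.
$$
To every $(d,n,k)\in R_\mu$ one can associate integers $m,\kappa$ with
$(2m)^{a/2}\le\Gamma\kappa\le(2m)^{b/2}$, a randomized polynomial time map
$\Phi:\G_{2m}\to\R^{d\times n}$ and a distribution $\fP_0\in\cD_0$ with the following
property. Wherever the clique of size $\kappa$ is planted, there is
$\fP_1\in\cD_1^k(L\theta_\alpha)$ such that every test $\psi$ satisfies, with
$\xi=\psi\circ\Phi$,
\begin{equation}
\label{EQ:main}
\fP_0^{\otimes n}(\psi=1)\vee\fP_1^{\otimes n}(\psi=0)\ \ge\
\fP_0^{(G)}(\xi(G)=1)\vee\fP_1^{(G)}(\xi(G)=0)-\frac\delta5\,.
\end{equation}
Moreover, there is $n_0=n_0(\alpha,\mu,\Gamma,\delta)$ such that, whenever
\begin{equation}
\label{EQ:range}
n\ge n_0\qquad\text{and}\qquad k^\alpha\log n\le n^b\,,
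\end{equation}
one can take $m=\lfloor n/4\rfloor$, $\Phi=\reg$, $\fP_0=\cN(0,I_d)$ and $\fP_1$ Gaussian.
\end{theorem}

\begin{proof}
We first identify the output of the reduction. For $K\subset[N]$, let
$A\in\R^{N\times N}$ have entries $A_{ij}=\one\{i>j,\ i\in K,\ j\in K\}$, and let $\fP_K$
be the distribution of
$$
X=(u,\ \eps Au+z,\ u')\in\R^d\,,\qquad
\eps=\frac{\lambda}{4\sqrt n}=\frac1{20\sqrt{n\log n}}\,,
$$
where $(u,z,u')\in\R^N\times\R^N\times\R^{d-2N}$ is standard. This is a centered Gaussian
distribution, and $\fP_\emptyset=\cN(0,I_d)$.

\begin{lemma}
\label{LEM:reg}
Let $n\ge5$, $2N\le n\wedge d$, $K\subset[N]$ and $G\sim\cG(N,K)$.
\begin{itemize}
\item[(i)] The distribution of $\reg(G)$ is within $1/n$ of $\fP_K^{\otimes n}$ in total
variation, and equal to it if $K=\emptyset$.
\item[(ii)] If $k\wedge|K|\ge2$ and $0<\theta\le\eps\,(k\wedge|K|)/3$, then $\fP_K$ has
variance $1+\theta$ along some $v\in\cB_0(k)$.
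\end{itemize}
\end{lemma}

\begin{proof}
(i) The entries of $W$ are independent. Those with $A_{ij}=0$ are exactly $\cN(0,1)$,
because $\varphi+h$ and $\varphi-h$ average to $\varphi$. Those with $A_{ij}=1$ have
density $\varphi+h$, which agrees on $J$ with the density of $\cN(\lambda,1)$. The total
variation distance between these two laws is thus at most
$$
\fP(\lambda+g\notin J)\le\fP\big(|g|>2.9\sqrt{\log n}\big)\le2n^{-4}\,,\qquad g\sim\cN(0,1)\,.
$$
There are at most $n^2/8$ such entries. At a cost of $1/(4n^2)$ in total variation, we may
therefore assume that $W=\lambda A+W'$ with $W'$ standard. Then
$$
Y=\lambda AH+Z'\,,\qquad Z'=W'H+Z\,(I_n-H^\top H)^{1/2}\,.
$$
Given $(U,U')$, the rows of $Z'$ are independent centered Gaussian vectors with covariance
$$
H^\top H+(I_n-H^\top H)=I_n\,.
$$
So $Z'$ is standard and independent of $(U,U')$, and the matrix with blocks
$U,\ \eps AU+Z',\ U'$ has distribution $\fP_K^{\otimes n}$. It equals $\reg(G)$ unless
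$\|U\|>3\sqrt n$. A standard $N\times n$ matrix satisfies
$\fP(\|U\|>\sqrt N+\sqrt n+t)\le2e^{-t^2/2}$ for $t\ge0$ \cite[Corollary~5.35]{Ver10}. With
$t=\sqrt n$, the total cost is at most $1/(4n^2)+2e^{-n/2}\le1/n$. If $K=\emptyset$, then
$A=0$ and neither cost is incurred.

(ii) Let $r=\lfloor(k\wedge|K|)/2\rfloor\ge(k\wedge|K|)/3$. Let $S$ and $T$ consist of the
$r$ smallest and the $r$ largest elements of $K$, so that $(A^\top\one_T)_j=r$ for
$j\in S$. The vector $w=(\one_S,\one_T,0)/\sqrt{2r}$ is in $\cB_0(k)$, and
$$
\var(w)=\frac{|\one_S+\eps A^\top\one_T|_2^2+|\one_T|_2^2}{2r}
\ge\frac{(1+\eps r)^2+1}{2}\ge1+\eps r\ge1+\theta\,.
$$
The variance along $(\one_S,0,0)/\sqrt r$ is $1$. The arc joining these two unit vectors
stays in $\cB_0(k)$, so it contains the required $v$.
\end{proof}

Take $\fP_0=\cN(0,I_d)$. It belongs to $\cD_0$ by Lemma~\ref{LEM:gauss}, since $n\ge225$
on $R_\mu$.

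Assume that \eqref{EQ:range} holds, and choose
$$
m=\lfloor n/4\rfloor\,,\qquad N=2m\,,\qquad\kappa=\lfloor N^{b/2}/\Gamma\rfloor\,,\qquad\Phi=\reg\,.
$$
Then $2N\le n<d$. The condition on $\mu$ gives $0<a<b<1$. Hence, for $n_0$ large enough,
$$
N^{a/2}\le\Gamma\kappa\le N^{b/2}\,,\qquad 3\vee\frac{n^{b/2}}{2\Gamma}\le\kappa\le N\,,\qquad
k^{2-\alpha}\ge n^{(2-\alpha)\mu}\ge\log n\,,\qquad\frac1n\le\frac\delta5\,.
$$
Together with \eqref{EQ:range}, this shows that both $k$ and $2\Gamma\kappa$ are at least
$\sqrt{k^\alpha\log n}$, and so
$$
L\theta_\alpha\le\frac{k\wedge\kappa}{60\sqrt{n\log n}}=\frac{\eps\,(k\wedge\kappa)}3\,.
$$
We also have $k\ge2$ and $L\theta_\alpha\le1$. By Lemmas~\ref{LEM:reg}(ii)
and~\ref{LEM:gauss}, $\fP_1=\fP_K$ belongs to $\cD_1^k(L\theta_\alpha)$, and
\eqref{EQ:main} follows from Lemma~\ref{LEM:reg}(i).

When \eqref{EQ:range} fails, the statement sets no lower bound on $m$, and a graph of
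bounded size suffices. Take $\kappa=\lfloor(2m)^{b/2}/\Gamma\rfloor$, where $m$ is a
constant so large that $3\le\kappa\le2m$, $\Gamma\kappa\ge(2m)^{a/2}$ and
$\binom{2m}{\kappa}2^{-\binom\kappa2}\le\delta/5$. Obtain $\fP_1$ from $\fP_0$ by replacing
the first coordinate with $\pm\sqrt{1+L\theta_\alpha}$, with a uniform sign. The empirical
variance of this coordinate is constant, so $\fP_1\in\cD_1^k(L\theta_\alpha)$. Let $\Phi$
sample from $\fP_1^{\otimes n}$ if exhaustive search finds a $\kappa$-clique, and from
$\fP_0^{\otimes n}$ otherwise. By a union bound it picks the wrong distribution with
probability at most $\delta/5$, which gives \eqref{EQ:main}.
\end{proof}

The same reduction bounds the detection level of efficient tests.

\begin{corollary}
\label{COR:rate}
Assume Hypothesis $\mathsf{B_{PC}}$. Fix $\gamma\in(0,1/2)$, $C>1$ and a randomized
polynomial time test $\psi=\{\psi_{d,n,k}\}$. For all large $n$, all
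$2\le k\le n<d\le n^C$ and all
$$
0<\theta\le\frac{k\wedge n^\gamma}{60\sqrt{n\log n}}\,,
$$
there are $\fP_0\in\cD_0$ and $\fP_1\in\cD_1^k(\theta)$ with
$\fP_0^{\otimes n}(\psi=1)\vee\fP_1^{\otimes n}(\psi=0)>\delta$.
\end{corollary}

\begin{proof}
Suppose that the conclusion fails for triples with arbitrarily large $n$, and put
$N=\lfloor n/2\rfloor$ and $\kappa=\lceil n^\gamma\rceil$. By Lemmas~\ref{LEM:reg}
and~\ref{LEM:gauss}, both errors of $\psi_{d,n,k}\circ\reg$ are at most $\delta+1/n$. A test
that knows only $(N,\kappa)$ can try the polynomially many triples with
$\lfloor n/2\rfloor=N$ on simulated graphs. In polynomial time, it estimates all their
errors to within $\delta/50$ with probability at least $1-\delta/50$, and then uses the best
triple. Its errors are at most $\delta+1/n+3\delta/50<1.2\delta$. This contradicts the
hypothesis with $a=\gamma$ and $b=\gamma+1/2$.
\end{proof}

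For $k\le n^\gamma$, this matches the level $\sqrt{k^2\log(d)/n}$ of the semidefinite test
\cite[Theorem~5]{BR13} up to a factor of order $\log n$. For $n^\mu\le k\le\sqrt n$, any
$\gamma\in(\alpha/4,1/2)$ gives the lower bound $\theta_\alpha$ of
\cite[Corollary~9]{BR13}, because $k\wedge n^\gamma\ge k^{2\gamma}$. The condition
$d\le n^C$, implicit there, makes the running time polynomial in the size of the graph.

\subsection{Range of the lower bound}
\label{SEC:range}

Inequality \eqref{EQ:main} is evidence of hardness only if the graph is large, so we claim
no hardness from the last paragraph of the proof of Theorem~\ref{TH:main}. Nothing is lost
with respect to \cite{BR13}. For large $k$, the proof given there takes $m=O(n)$ and
$\kappa\ge k$, which is compatible with $\Gamma\kappa\le(2m)^{b/2}$ only if $k=O(n^{b/2})$.
Condition \eqref{EQ:range} allows $k$ up to $(n^b/\log n)^{1/\alpha}$. Since
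$b>2/(4-\alpha)\ge\alpha/2$, for large $n$ it includes all $k\le\sqrt n$, hence every
sparsity at which the guarantee for the semidefinite test is stated.

Up to the logarithm, \eqref{EQ:range} is in fact necessary for any map with $m=O(n)$ that
sends $\fP_0^{(G)}$ exactly to $\fP_0^{\otimes n}$, as both $\reg$ and the map of
\cite{BR13} do. Indeed, let $\theta=L\theta_\alpha$ and
$\psi=\one\{\hvar(v)>1+\theta/2\}$, with $v$ as in \eqref{EQ:H1}. On $R_\mu$, both
$n\theta^2$ and $n\theta/k$ tend to infinity with $n$, so the errors of $\psi$ tend to zero
by \eqref{EQ:H0} and \eqref{EQ:H1}. Then \eqref{EQ:main} gives
$\fP_1^{(G)}(\xi=1)\ge1/2$ for large $n$. As $\fP_1^{(G)}\le2^{\kappa^2/2}\,\fP_0^{(G)}$, it
follows from \eqref{EQ:H0} that
$$
2^{-1-\kappa^2/2}\le\fP_0^{\otimes n}(\psi=1)\le e^{-cn(\theta\wedge\theta^2)}
$$
for a constant $c>0$. With $\kappa^2=O(n^b)$, this forces $k^\alpha=O(n^b)$.

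Finally, suppose that \eqref{EQ:H1} is read as printed in \cite{BR13}. By
Lemma~\ref{LEM:gauss}, our proof is unchanged when $kL\theta_\alpha\ge2$. A lower bound on
$k\theta$ of the same kind is needed to complete the proof in \cite{BR13} under this
reading. The construction with bounded $m$ applies to all other triples, again with no
implication for hardness. The first part of Theorem~\ref{TH:main} is therefore true under
either reading.

\appendix

\section{Technical lemma}
\label{SEC:app}

The classes $\cD_0$ and $\cD_1^k(\theta)$ were designed to contain Gaussian distributions,
and \cite{BR13} takes this for granted. We verify the constants for completeness.

\begin{lemma}
\label{LEM:gauss}
Let $n\ge10$. Then $\cN(0,I_d)\in\cD_0$. A centered Gaussian distribution with variance
$1+\theta$ along some $v\in\cB_0(k)$, where $0<\theta\le1$, belongs to $\cD_1^k(\theta)$. If
also $k\theta\ge2$, it satisfies \eqref{EQ:H1} even with the term $4\sqrt{\log(2/\nu)/n}$
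removed.
\end{lemma}

\begin{proof}
For $Q\sim\chi^2_n$ and $t>0$, we have by \cite[Lemma~1]{LM00}
$$
\fP\big(Q-n\ge2\sqrt{nt}+2t\big)\le e^{-t}\,,\qquad\fP\big(Q-n\le-2\sqrt{nt}\big)\le e^{-t}\,.
$$
Under the alternative, $\hvar(v)$ is distributed as $(1+\theta)Q/n$. It falls below
$1+\theta-4\sqrt{t/n}$ with probability at most $e^{-t}$. Taking $t=\log(2/\nu)$ proves both
claims about \eqref{EQ:H1}, since $2\sqrt{2\theta k}\ge4$ when $k\theta\ge2$.

Under $\cN(0,I_d)$, $\hvar(u)$ is distributed as $Q/n$. Put $x=\log(1/\nu)$. If
$\nu\le1/2$, the choice $t=2x$ bounds the probability in \eqref{EQ:H0} by $2\nu^2\le\nu$.
For $\nu>1/2$, consider $F(s)=\fP(|Q-n|\le s)$. The density
$f(y)\propto y_+^{n/2-1}e^{-y/2}$ of $Q$ is nondecreasing up to $n-2$ and decreasing
afterwards. It is concave where $|y-(n-2)|\le\sqrt{2(n-2)}$, in particular on $[n-2,n+2]$.
Hence $F''(s)=f'(n+s)-f'(n-s)\le0$, both for $s\ge2$ and for $0<s<2$. As $F$ is concave,
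$F(0)=0$ and $\sqrt x<\sqrt{\log2}<7/8$, Chebyshev's inequality yields
$$
F(4\sqrt{nx})\ge\sqrt x\,F(4\sqrt n)\ge\tfrac78\sqrt x\ge x\ge1-\nu\,,
$$
which implies \eqref{EQ:H0}.
\end{proof}

\end{document}
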